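\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Polynomial-time rates of density estimation for intentionally corrupted functional data and Gaussian mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Curves which are privatised by Wiener noise have a density with respect to Wiener measure, and this density is an infinite-dimensional Gaussian mixture. We ask how fast it can be estimated by a computationally feasible method, and we construct a spectral estimator which runs in polynomial time. On the class studied by Delaigle and Meister it improves the squared error from $n^{-\gamma}$ to $n^{-(1+\gamma)/(3-\gamma)}$. For curves of Sobolev smoothness $\alpha$ its exponent is $\min\{2\alpha/(2\alpha+1),1/3\}$. For arbitrary Gaussian mixtures with bounded means in dimension $n^\beta$, its exponent is a staircase function of $\beta$ with infinitely many plateaus. We prove that low-degree polynomial estimators cannot improve any of these exponents. In the last two cases neither can $U$-statistics of polynomially growing order with arbitrary kernels. We also identify the three minimax exponents. They are strictly larger, except when $\alpha\leq1/4$ or $\beta\geq1/2$.
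\end{abstract}

\noindent{\small\textit{Keywords:} convergence rates, differential privacy, Gaussian mixtures, low-degree polynomials, statistical--computational gap, Wiener densities.}

\section{Introduction}

A simple way of protecting the individuals in a database of curves is to add a Gaussian process to each record (Hall et al.,~2013). Delaigle and Meister~(2019) used a Wiener process. They showed that the released curves then have a true density $f_Y$, which identifies the law of the raw curves and can serve in testing and classification. Under a tail condition with parameter $\gamma\in(0,1)$, their estimator has mean integrated squared error at most $n^{-\gamma+o(1)}$. Their minimax lower bound has exponent $1/(2-\gamma)$, and they left the optimal rate open. Since their aim was a method which is both accurate and computable, there are two questions: what is the best rate, and what is the best rate of a feasible estimator?

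The same questions arise for Gaussian location mixtures. In fixed dimension, nearly parametric rates are known; see Chen and Wu~(2026) and Wang and Li~(2026). In high dimension with a fixed number of components, the minimax rate was found by Doss et al.~(2023) and attained in polynomial time by He and Cheng~(2026). With many components, Diakonikolas and Kane~(2024) and Do and Dao~(2026) obtained polynomial-time density estimators, but did not identify the optimal exponent. To our knowledge, no sharp computational rate is known for nonparametric mixing laws in growing or infinite dimension.

In this paper we study three classes of mixing laws, defined in Section~\ref{sec:classes}, and two exponents for each of them.

\begin{table}[h]
\centering\small
\caption{Exponents of the mean integrated squared error.}\label{tab}
\renewcommand{\arraystretch}{1.9}
\begin{tabular}{l|c|c}
Class & $r^\circ$ (polynomial time) & $r^*$ (minimax)\\\hline
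$\mathcal E_\gamma$, exponential tails & $\dfrac{1+\gamma}{3-\gamma}$ & $\dfrac1{2-\gamma}$\\
$\mathcal S_\alpha$, Sobolev curves & $\min\Big\{\dfrac{2\alpha}{2\alpha+1},\dfrac13\Big\}$ & $\min\Big\{\dfrac{2\alpha}{2\alpha+1},\dfrac12\Big\}$\\
$\mathcal B_\beta$, dimension $n^\beta$ & $\displaystyle\min_{s\in\{1,2,\ldots\}}\max\Big\{\frac{1-s\beta}2,\frac{s-1}{3s-2}\Big\}$ & $\dfrac{1-\beta}2$
\end{tabular}
\end{table}

Our main results are that the exponent $r^\circ$ is attained in polynomial time, and that no estimator of low degree has a better one. Without any constraint the optimal exponent is $r^*$. For example, for curves whose second derivative is bounded in mean square, the rate $n^{-1/2}$ is statistically possible, but the barrier for low-degree estimators is $n^{-1/3}$, and we reach it.

Lower bounds for low-degree polynomials are a standard form of evidence of computational hardness in estimation; see Schramm and Wein~(2022) and Luo and Gao~(2024). Ours are unconditional theorems about explicit classes of estimators. We conjecture, but do not prove, that $r^\circ$ is optimal among all polynomial-time algorithms. General conjectures of this type have counterexamples, which are reviewed by Carpentier and Verzelen~(2026c).

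The closest lower bounds concern tensor decomposition (Wein,~2023) and clustering (Even et al.,~2024; Carpentier and Verzelen,~2026a,b,c). In particular, Carpentier and Verzelen~(2026c) showed that low-degree polynomials need about $k^3d^{(\lceil p\rceil-p)/2}$ observations to cluster $k=d^{p/2}$ random centres at subpolynomial separation. They gave a matching polynomial for such centres when $p$ is not an integer, and noted that symmetrising the centres makes the problem harder. We use a prior of this kind. Like them, and in the spirit of Sohn and Wein~(2025), we choose order by order between the randomness of the centres and that of the sample. Our target is the density, and our proof, which inverts the mean map of an exponential family, covers arbitrary kernels and moments of growing order. Our upper bounds hold for every mixing law in the class, without separation, randomness or finite support.

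We describe the model in Section~\ref{sec:model} and the estimator in Section~\ref{sec:method}. Section~\ref{sec:theory} states the results, and Section~\ref{sec:proofs} contains all proofs.

\section{Model, data and applications}\label{sec:model}

\subsection{Model and data}

The data are $Y_i=X_i+\sigma W_i$, $i=1,\ldots,n$, on $[0,1]$. The $X_i$'s are i.i.d.\ copies of a random curve $X$, the $W_i$'s are independent standard Wiener processes, independent of the $X_i$'s, and $\sigma>0$ is known. We keep the two basic assumptions of Delaigle and Meister~(2019).\\[2mm]
{\bf Assumption 1}\quad $X$ is twice continuously differentiable and $X(0)=0$.\\[1mm]
{\bf Assumption 2}\quad $\|X'\|_2\leq C_{X,1}$ a.s.\\[2mm]
Let $P_V$ be the law of $\sigma W$ and let $f_Y=dP_Y/dP_V$. The risk of an estimator is $\mathcal R(\hat f,f_Y)=E\int(\hat f-f_Y)^2\,dP_V$.

Fix an orthonormal basis $\{\varphi_j\}_j$ of $L_2([0,1])$ consisting of continuously differentiable functions. We identify a curve $v$ with its coordinates $v_j=\sigma^{-1}\int\varphi_j\,dv$, which are i.i.d.\ $N(0,1)$ under $P_V$. Put $R=C_{X,1}/\sigma$ and $\theta_j=\langle X',\varphi_j\rangle/C_{X,1}$. Then $|\theta|\leq1$, and the coordinates of $Y_i$ are
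$$y_{ij}=R\,\theta_{ij}+Z_{ij},\qquad Z_{ij}\text{ i.i.d. }N(0,1).$$
Let $M_t=E\theta^{\otimes t}$, and let $H_t(v)=E(v+\mathrm iG)^{\otimes t}$ be the Hermite tensor, where $G$ has i.i.d.\ standard normal entries. For tensors, $\langle\cdot,\cdot\rangle$ is the bilinear Euclidean product, $\|\cdot\|$ its norm and $\Sym$ the symmetrisation. The Cameron--Martin formula and the orthogonality of Hermite polynomials give
\begin{equation}\label{eq:herm}
f_Y=\sum_{t\geq0}\frac{R^t}{t!}\langle M_t,H_t\rangle,\qquad
\int\Big(\sum_t\frac{\langle A_t,H_t\rangle}{t!}\Big)^2dP_V=\sum_t\frac{\|\Sym A_t\|^2}{t!}\,.
\end{equation}

\subsection{Three classes of distributions}\label{sec:classes}

Let $\tau_m=E\sum_{j>m}\theta_j^2$. Each class consists of the laws which satisfy Assumptions 1 and 2 and one further condition.
\begin{itemize}
\item $\mathcal E_\gamma$, $0<\gamma<1$: for all $m\geq1$,
$$\sum_{j,j'>m}\big(E\langle X',\varphi_j\rangle\langle X',\varphi_{j'}\rangle\big)^2\leq C_{X,2}\exp(-C_{X,3}m^\gamma).$$
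This is the class of Delaigle and Meister~(2019).
\item $\mathcal S_\alpha$, $\alpha>0$: $\tau_m\leq Lm^{-2\alpha}$ for all $m\geq1$. With the cosine basis, a bound on $E\|X''\|_2^2$ gives $\alpha=1$.
\item $\mathcal B_\beta$, $0<\beta<1$: $\theta_j=0$ for $j>d=\lfloor n^\beta\rfloor$. This is the Gaussian location mixture in $\RR^d$ with an arbitrary mixing law on the ball of radius $R$.
\end{itemize}
The constants, including $R$, are fixed, positive and known. We write $a\lesssim b$ if $a\leq n^{o(1)}b$ uniformly over the class, and we put
$$K=\lceil\log n/\log\log n\rceil,\qquad \kappa_n=(\log\log n)^{2K}.$$
Thus $K!=n^{1+o(1)}$, $\kappa_n\lesssim1$, and $C^K\lesssim1$ for each constant $C$.

\subsection{Applications}

By the Cauchy--Schwarz inequality, $E\int|\hat f-f_Y|\,dP_V\leq\mathcal R^{1/2}$. Our upper bounds therefore give polynomial rates in total variation. They also apply to the classification of privatised curves with a common $\sigma$, since the excess error of a plug-in Bayes classifier is at most the sum of the $L_1$ errors of the two density estimators.

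\section{Methodology}\label{sec:method}

\subsection{Existing methods}

The estimator of Delaigle and Meister~(2019) replaces the first few tensors $M_t$ in \eqref{eq:herm} by unbiased estimators. It does not use the fact that, for $|\theta|\leq1$, the matrix $E\,\theta^{\otimes s}(\theta^{\otimes s})^T$ has trace at most one, and hence few large eigenvalues.

For finite mixtures, Li and Liu~(2021) and Diakonikolas and Kane~(2024) compress such matrices one tensor factor at a time, which yields a tensor train (Oseledets,~2011). We adopt their idea. To reach the exponents $r^\circ$ for arbitrary mixing laws we add three elements: thresholds which depend on the tensor order, a decomposition by frequency, and a smaller search space which exploits symmetry.

\subsection{Finite-dimensional approximation of the moment tensors}\label{sec:sub}

Fix a dimension $d$, an integer $s_0\geq0$ and a number $k\geq N_{s_0}$, where $N_s=\binom{d+s-1}{s}$. Let $x=(\theta_1,\ldots,\theta_d)$ and
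$$w_i=\{(y_{i1},\ldots,y_{id})+\mathrm iG_i\}/R,$$
where the $G_i$'s are independent simulated $N(0,I_d)$ vectors. We show below that $w_i^{\otimes t}$ is unbiased for $Ex^{\otimes t}$. Split the sample into batches $0,\ldots,K$ of size $n'=\lfloor n/(K+1)\rfloor$, and let $\mathbb E_s$ denote the average over batch $s$. We write $\Pi[\cV]$ for the orthogonal projection onto a real subspace $\cV$.

We construct subspaces $\cV_s\subset(\RR^d)^{\otimes s}$. For $s\leq s_0$, $\cV_s$ is the space of all symmetric tensors, with $\cV_0=\RR$. For $s=s_0+1,\ldots,K$ we choose a search space $\cU_s\subset\cV_{s-1}\otimes\RR^d$ and compute
\begin{equation}\label{eq:S}
\hat S_s=\operatorname{Re}\mathbb E_s(uu^T),\qquad u=\Pi[\cU_s]w^{\otimes s},\qquad \lambda_s=\frac{(s!/s_0!)^2}{k}\,.
\end{equation}
Then $\cV_s$ is spanned by the eigenvectors of $\hat S_s$ whose eigenvalues exceed $2\lambda_s$. If there are more than $k$ of them, we keep the leading $\lfloor k\rfloor$.

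The \emph{full} search space is $\cU_s=\cV_{s-1}\otimes\RR^d$. The \emph{reduced} search space depends on an integer $q\geq2$ and on $\varepsilon>0$. Let $h=\min(s,q)$. For each of the last $h$ tensor positions $i$, let $\Pi^{(i)}$ act as the identity on position $i$ and as $\Pi[\cV_{s-1}]$ on the others. Compress the operator
\begin{equation}\label{eq:Xi}
\Xi_s=\sum_{i=s-h+1}^s(I-\Pi^{(i)})
\end{equation}
to $\cV_{s-1}\otimes\RR^d$, and let $\cU_s$ be the span of its eigenvectors with eigenvalues at most $\varepsilon$. In particular $\cU_1=\RR^d$.

\subsection{Estimating the density}

For $J\subset\{1,\ldots,d\}$, let $x_J$ be the projection of $x$ onto the coordinate subspace $\RR^J$. For $1\leq t\leq K$ we estimate $B_t=E(x^{\otimes(t-1)}\otimes x_J)$ by
\begin{equation}\label{eq:B}
\hat B_t=\Pi[\cV_s\otimes\cV_{s'}\otimes\RR^J]\operatorname{Re}\mathbb E_0w^{\otimes t},\qquad s=\lfloor(t-1)/2\rfloor,\quad s'=t-1-s.
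\end{equation}
If the norm of this tensor exceeds one, we rescale it to one, which cannot increase the error. In Section~\ref{sec:par} we assemble estimators $\hat M_t$ from such tensors. With $\hat M_0=1$ and new simulated Gaussian vectors $G'_1,\ldots,G'_n$, our density estimator is
\begin{equation}\label{eq:est}
\hat f(v)=\frac1n\sum_{l=1}^n\operatorname{Re}\sum_{t=0}^K\frac{R^t}{t!}\big\langle\hat M_t,(v+\mathrm iG'_l)^{\otimes t}\big\rangle .
\end{equation}

\subsection{Choosing the parameters}\label{sec:par}

\emph{Class $\mathcal E_\gamma$.} Take $d=\lceil(C\log n)^{1/\gamma}\rceil$, with $C$ so large that $\tau_d\leq1/n$ on the class. Let $s_0$ be the largest $s$ with $\kappa_n^2N_s^3s!^2d\leq n$, and let $k=N_{s_0}$. Use the full search spaces, $J=\{1,\ldots,d\}$ and $\hat M_t=\hat B_t$.

\medskip\noindent\emph{Class $\mathcal S_\alpha$.} For each $d=1,2,4,\ldots$ with $\kappa_n^2d^{2\alpha+1}\leq n$, run the procedure with the full search spaces and
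$$s_0=0,\qquad J=\{j:d/2<j\leq d\},\qquad k=\{n/(\kappa_n^2d^{2\alpha+1})\}^{1/3}.$$
Call the output $\hat B_{t,d}$. With $\Pi_m$ the projection onto the coordinates $j\leq m$, put
\begin{equation}\label{eq:tele}
\hat M_t=\sum_d\sum_{h=0}^{t-1}\big(\Pi_d^{\otimes h}\otimes\Pi_{d/2}^{\otimes(t-1-h)}\otimes I\big)\hat B_{t,d}.
\end{equation}

\noindent\emph{Class $\mathcal B_\beta$.} Fix $0<r'<r^\circ$. Take $d=\lfloor n^\beta\rfloor$, $s_0=0$ and $k=n^{r'}$. Use the reduced search spaces with $q=\lceil1/\beta\rceil$ and a small constant $\varepsilon$. Put $\hat M_t=\Pi[\cV_{\lfloor t/2\rfloor}\otimes\cV_{\lceil t/2\rceil}]\operatorname{Re}\mathbb E_0w^{\otimes t}$, rescaled as above.

\medskip
No tensor with $d^t$ entries is ever formed. We store $\cV_s$ as a matrix $Q_s$ with at most $k$ orthonormal rows, written in the basis of $\cV_{s-1}\otimes\RR^d$. The coordinates of $\Pi[\cV_s](b_1\otimes\cdots\otimes b_s)$ follow from the recursion $u_s=Q_s(u_{s-1}\otimes b_s)$. The operator \eqref{eq:Xi} acts on $\cV_{s-h}\otimes(\RR^d)^{\otimes h}$, whose dimension is at most $kd^q\leq n^3$. Hence, given the $y_{ij}$'s, fitting $\hat f$ and evaluating it at a curve take $O(n^C)$ arithmetic operations, Gaussian draws and eigendecompositions of matrices of size at most $n^3$, where $C$ is an absolute constant. This is what we mean by polynomial time.

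\section{Theoretical properties}\label{sec:theory}

We say that an estimator has \emph{order} $D$ if it is a finite sum of square-integrable $L_2(P_V)$-valued statistics, each depending on at most $D$ of the curves. It has \emph{degree} $D$ if each summand depends on at most $D$ of the numbers $y_{ij}$. The summands are otherwise arbitrary, and independent randomisation is allowed. Polynomials of degree $D$ have both degree $D$ and order $D$. Kernel and series estimators with deterministic tuning have order one. Similar classes were used for testing by Brennan et al.~(2021) and Kunisky~(2025).

\subsection{Finite sample properties}

Our first result bounds the error of the basic step \eqref{eq:B}.

\begin{prop}\label{P:up}
Suppose that the full search spaces are used and that $\kappa_n^2k^3s_0!^2d\leq n$. Under Assumptions 1 and 2, uniformly in $1\leq t\leq K$,
$$\frac{E\|\hat B_t-B_t\|^2}{t!}\lesssim\frac{E|x_J|^2}{k\,s_0!^2}+\frac{k^2d}{n}\,.$$
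\end{prop}

The cube root in our rates comes from the condition on $k$: in a space of dimension about $k$, an eigenvalue $1/k$ must exceed noise of size $(k/n)^{1/2}$. The next result shows that estimators of low order or degree meet the same obstacle.

Draw $a_1,\ldots,a_k$ independently and uniformly from $\{-1,1\}^d$, and fix $\eta\in(0,1]$. Given the $a_l$'s, let $\theta_j=0$ for $j>d$, and let
\begin{equation}\label{eq:prior}
\sqrt d\,x=\begin{cases}0&\text{with probability }1-\eta,\\
\text{a uniform point of }\{-1,1\}^d&\text{with probability }\eta/2,\\
a_l\text{ or }-a_l&\text{each with probability }\eta/(4k),\ l\leq k.\end{cases}
\end{equation}
Put $\omega(\ell)=1$ when we consider estimators of order $D$, and $\omega(\ell)=\ell$ when we consider estimators of degree $D$. Let $\vartheta_\ell=\min\{2/k,\ n(2R^2/d)^\ell/k^2\}$.

\begin{prop}\label{P:low}
Let $d\geq R^2$ and $1\leq D\leq\min(n,k/2)$, and let $t\geq2$ be even. Suppose that
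\begin{equation}\label{eq:Lam}
\Lambda:=\sum_{\ell=2,4,\ldots}\vartheta_\ell\Big(\frac{2D}{\omega(\ell)}\Big)^{\ell/2}\binom d\ell^{1/2}\leq\frac1{18D},\qquad\binom dt\geq4k^2.
\end{equation}
Then every estimator of order, respectively degree, $D$ has Bayes risk at least $\eta^2(R^2/t)^t/(8k)$ under the prior \eqref{eq:prior}.
\end{prop}

\subsection{Asymptotic properties}

Let $\mathcal F$ be one of the three classes, with $r^\circ$ and $r^*$ as in Table~\ref{tab}. The following two theorems are our main results.

\begin{thm}\label{T:up}
For every $r<r^\circ$, the polynomial-time estimator \eqref{eq:est} satisfies $\sup_{\mathcal F}\mathcal R(\hat f,f_Y)\leq n^{-r}$ for all large $n$. For $\mathcal B_\beta$ we take $r'\in(r,r^\circ)$ and $\varepsilon$ small enough.
\end{thm}

\begin{thm}\label{T:low}
For every $r>r^\circ$ there is $\delta>0$ such that, for all large $n$, we have $\sup_{\mathcal F}\mathcal R(\tilde f,f_Y)\geq n^{-r}$
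\begin{itemize}
\item[(a)] for every estimator $\tilde f$ of order at most $n^\delta$, if $\mathcal F$ is $\mathcal S_\alpha$ or $\mathcal B_\beta$;
\item[(b)] for every estimator $\tilde f$ of degree at most $(\log n)^{1+\delta}$, if $\mathcal F$ is $\mathcal E_\gamma$.
\end{itemize}
\end{thm}

To measure what these constraints cost we need the unconstrained benchmark.

\begin{thm}\label{T:mm}
With the infimum taken over all estimators, $\inf_{\tilde f}\sup_{\mathcal F}\mathcal R(\tilde f,f_Y)=n^{-r^*+o(1)}$.
\end{thm}

On $\mathcal E_\gamma$ we have $\gamma<r^\circ<r^*$ for every $\gamma\in(0,1)$. The lower bound of Delaigle and Meister~(2019) is thus sharp, but low-degree estimators cannot attain it. As $\gamma\to0$ their upper bound loses its polynomial rate, whereas $r^\circ\to1/3$.

On $\mathcal S_\alpha$ our estimator is minimax in exponent for $\alpha\leq1/4$. Further smoothness then improves $r^*$, up to $\alpha=1/2$, but no longer improves $r^\circ$.

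On $\mathcal B_\beta$ our estimator is minimax in exponent for $\beta\geq1/2$. The exponent $r^\circ$ equals $1/4$ for $\beta\in[1/4,1/2]$ and $2/7$ for $\beta\in[1/7,3/14]$. It passes through plateaus at $3/10,4/13,\ldots$ and tends to $1/3$ as $\beta\to0$.

These results concern exponents. The factors $n^{o(1)}$ may be large, and we make no claim about moderate sample sizes. Our estimator uses eigenvalue thresholding, and we do not claim that it is itself of low degree.

\section{Proofs}\label{sec:proofs}

\subsection{Side results}

Let $c_R=1+2/R^2$, and let $w$ be a generic $w_i$.

\begin{lem}\label{L:mom}
We have $Ew^{\otimes t}=Ex^{\otimes t}$. For every real tensor $A$ and integer $m\geq1$,
$$\big(E|\langle A,w^{\otimes t}\rangle|^{2m}\big)^{1/m}\leq t!\,(mc_R)^t\|A\|^2 .$$
\end{lem}

\begin{proof}
Write $w=x+\zeta/R$, where $\zeta$ has i.i.d.\ entries $N(0,1)+\mathrm iN(0,1)$. Distinct monomials in $\zeta$ are orthogonal, which gives unbiasedness, and
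\begin{equation}\label{eq:cg}
E|\langle A,\zeta^{\otimes j}\rangle|^2=2^jj!\,\|\Sym A\|^2 .
\end{equation}
Now $\langle A,w^{\otimes t}\rangle=\sum_j\binom tjR^{-j}\langle A_j,\zeta^{\otimes j}\rangle$, where $A_j$ is the contraction of $\Sym A$ with $x^{\otimes(t-j)}$, so that $\|A_j\|\leq\|A\|$. Since $\binom tjj!\leq t!$, the second moment is at most $t!\,c_R^t\|A\|^2$. For general $m$, apply this to $A^{\otimes m}$ and use $(mt)!\leq(m^tt!)^m$.
\end{proof}

\begin{lem}\label{L:conc}
Condition on the earlier batches and suppose that $p=\dim\cU_s\leq n$. Let $S_s$ be the compression of $Ex^{\otimes s}(x^{\otimes s})^T$ to $\cU_s$. For large $n$, with probability at least $1-2n^{-3}$,
$$\|\hat S_s-S_s\|_{\rm op}\leq\kappa_n\,s!\sqrt{p/n}.$$
\end{lem}

\begin{proof}
By Lemma~\ref{L:mom}, $E\hat S_s=S_s$. Take $m=\lceil4(\log n)/s\rceil$ and $b=p\,s!\,(emc_R)^s$. The same lemma and the inequalities of Minkowski and Markov give $P(|u|^2>b)\leq e^{-ms}\leq n^{-4}$. Since $(C\log n/s)^s$ increases in $s\leq K$, we have $b\leq p\,s!\,(C\log\log n)^K$.

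Replace each summand of \eqref{eq:S} by zero if $|u|^2>b$. This changes $\hat S_s$ with probability at most $n^{-3}$. By the Cauchy--Schwarz inequality it changes the mean by at most $s!(2c_R)^sn^{-2}$ in operator norm. If $u=u_1+\mathrm iu_2$, the truncated summand is $(u_1u_1^T-u_2u_2^T)1\{|u|^2\leq b\}$. Its norm is at most $b$, and its expected square is at most $2bE(u_1u_1^T+u_2u_2^T)\preceq2b\,s!\,c_R^sI$.

The matrix Bernstein inequality (Tropp,~2012) states that independent centred symmetric $p\times p$ matrices $A_i$ with $\|A_i\|_{\rm op}\leq b'$ and $\|\sum EA_i^2\|_{\rm op}\leq v$ satisfy $P(\|\sum A_i\|_{\rm op}\geq z)\leq2p\exp\{-z^2/(2v+2b'z/3)\}$. With probability $1-n^{-3}$ the deviation is therefore at most
$$C\big\{(b\,s!\,c_R^s\log n/n')^{1/2}+b\log n/n'\big\}.$$
The claim follows because $p/n\leq\sqrt{p/n}$.
\end{proof}

For a subspace $\cV\subset(\RR^d)^{\otimes s}$ define
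$$\err(\cV)=\sup\big\{\|(I-\Pi[\cV])E(g\,x^{\otimes s})\|:Eg^2\leq1\big\},$$
where $g$ ranges over real functions of $\theta$ and $\cV$ is held fixed. Summing over coordinates shows that, for tensor-valued $g$,
\begin{equation}\label{eq:vec}
\big\|E\{(I-\Pi[\cV])x^{\otimes s}\otimes g\}\big\|^2\leq\err(\cV)^2\,E\|g\|^2 .
\end{equation}
In particular $\err(\cV\otimes\RR^d)\leq\err(\cV)$.

\begin{lem}\label{L:step}
If $\|\hat S_s-S_s\|_{\rm op}\leq\lambda_s$, then $\err(\cV_s)\leq\err(\cU_s)+\sqrt{3\lambda_s}$.
\end{lem}

\begin{proof}
The matrix $S_s$ is positive semidefinite with trace at most one. Hence $\hat S_s$ has at most $1/\lambda_s\leq k$ eigenvalues above $2\lambda_s$, and all of them are kept. A unit tensor $A\in\cU_s$ orthogonal to $\cV_s$ therefore has $E\langle A,x^{\otimes s}\rangle^2\leq3\lambda_s$. Thus $|\langle A,E(gx^{\otimes s})\rangle|\leq\sqrt{3\lambda_s}$ whenever $Eg^2\leq1$, and the triangle inequality concludes.
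\end{proof}

The next lemma is responsible for the staircase. Its second part is an approximate form of the quantum Loomis--Whitney inequality; compare Carlen and Lieb~(2008) and Berta et al.~(2023).

\begin{lem}\label{L:LW}
For $s\geq2$ and $h=\min(s,q)$, the reduced search space satisfies
$$\err(\cU_s)\leq(1+2\sqrt{q/\varepsilon})\err(\cV_{s-1}),\qquad\dim\cU_s\leq\{2k(kd^q)^\varepsilon\}^{h/(h-1)}.$$
\end{lem}

\begin{proof}
Let $A=E(gx^{\otimes s})$ with $Eg^2\leq1$, and let $e=\err(\cV_{s-1})$. As $A$ is symmetric, \eqref{eq:vec} gives $\|(I-\Pi^{(i)})A\|\leq e$ for every $i$. The tensor $A'=\Pi^{(s)}A$ lies in $\cV_{s-1}\otimes\RR^d$, is within $e$ of $A$, and satisfies $\langle A',\Xi_sA'\rangle\leq4he^2$. Its distance from $\cU_s$ is thus at most $2e\sqrt{h/\varepsilon}$. This proves the first bound.

Let $p=\dim\cU_s\geq1$ and view $\rho=\Pi[\cU_s]/p$ as a density matrix on $\cV_{s-h}\otimes(\RR^d)^{\otimes h}$. Its von Neumann entropy is $H(\rho)=\log p$. Let $\rho_{-i}$ be its partial trace over position $i>s-h$, and let $\rho_{\leq i}$ be its marginal on the first $i$ positions.

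Since $\operatorname{tr}(\rho\,\Xi_s)\leq\varepsilon$, the matrix $\rho_{-i}$ gives weight at least $1-\varepsilon$ to $\cV_{s-1}$, inside a space of dimension at most $kd^q$. Deleting the off-diagonal blocks relative to $\cV_{s-1}$ does not decrease entropy, so
$$H(\rho_{-i})\leq\log2+\log k+\varepsilon\log(kd^q).$$
Strong subadditivity (Lieb and Ruskai,~1973) says that $H(ABC)-H(AB)\leq H(BC)-H(B)$ for any three tensor factors. It gives
$$H(\rho)-H(\rho_{-i})\leq H(\rho_{\leq i})-H(\rho_{\leq i-1}).$$
Summed over the last $h$ positions, the right-hand side is $H(\rho)-H(\rho_{\leq s-h})\leq H(\rho)$. Hence $(h-1)\log p\leq\sum_iH(\rho_{-i})$, which is the second bound.
\end{proof}

\subsection{Proof of Proposition~\ref{P:up}}

We have $\dim\cU_s\leq kd\leq n$. For $s>s_0$ the condition on $k$ gives
$$\kappa_ns!\sqrt{kd/n}\leq s!/(k\,s_0!)\leq\lambda_s .$$
By Lemma~\ref{L:conc}, the hypothesis of Lemma~\ref{L:step} then holds at every stage, except on an event of probability at most $2Kn^{-3}$. On that event the squared error is at most $4$, which is negligible. Off it, since $\err(\cV_s)=0$ for $s\leq s_0$ and $\lambda_s$ increases, we obtain
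$$\err(\cV_s)^2\leq3s^2s!^2/(k\,s_0!^2)\qquad\text{for all }s\leq K.$$

Condition on the subspaces. Apply \eqref{eq:vec} to the first $s$ positions of $B_t$, and then to the next $s'$. This bounds the squared bias in \eqref{eq:B} by $\{\err(\cV_s)^2+\err(\cV_{s'})^2\}E|x_J|^2$. Here $s!^2\leq s'!^2\leq t!$, because $2s'\leq t$. Batch $0$ is independent of the subspaces and the projection has rank at most $k^2d$. By Lemma~\ref{L:mom}, the variance is at most $k^2d\,t!\,c_R^t/n'$. \hfill$\square$

\subsection{Proof of Theorem~\ref{T:up}}

The average of \eqref{eq:est} over the $G'_l$'s is $\sum_{t\leq K}R^t\langle\hat M_t,H_t\rangle/t!$. By \eqref{eq:cg}, the simulation adds at most $n^{-1}\sum_t(2R^2)^t\|\hat M_t\|^2/t!\lesssim n^{-1}$ to the risk. Let $\bar d$ be the largest dimension used, and let $\bar x=\Pi_{\bar d}\theta$. Then
$$\|M_t-E\bar x^{\otimes t}\|^2\leq E(|\theta|^{2t}-|\bar x|^{2t})\leq t\tau_{\bar d}.$$
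Also $\sum_{t>K}R^{2t}/t!\lesssim n^{-1}$. Thus \eqref{eq:herm} yields
\begin{equation}\label{eq:risk}
\mathcal R(\hat f,f_Y)\lesssim n^{-1}+\tau_{\bar d}+\sum_{t=1}^K\frac{E\|\Sym\hat M_t-E\bar x^{\otimes t}\|^2}{t!}\,.
\end{equation}

\emph{Class $\mathcal E_\gamma$.} The class condition gives $E\theta_j^2\leq C\exp\{-C_{X,3}(j-1)^\gamma/2\}$, so the required choice of $d$ is possible. If $s\sim c\log n/\log\log n$, Stirling's formula gives
\begin{equation}\label{eq:stir}
s!=n^{c+o(1)},\qquad N_s=n^{c(1/\gamma-1)+o(1)}.
\end{equation}
For $s_0$ we therefore have $3c(1/\gamma-1)+2c=1$, that is, $c=\gamma/(3-\gamma)$. By the choice of $k$, both terms in Proposition~\ref{P:up} are at most
$$1/(k\,s_0!^2)=n^{-(1+\gamma)/(3-\gamma)+o(1)}.$$

\emph{Class $\mathcal S_\alpha$.} If the $\hat B_{t,d}$'s in \eqref{eq:tele} are replaced by their targets, the symmetrised sum telescopes to $E\bar x^{\otimes t}$. This follows from the identity $a^t-b^t=\sum_ha^hb^{t-1-h}(a-b)$. The sum has $O(K\log n)$ terms, and each is the image of some $\hat B_{t,d}$ under a contraction. At scale $d$ we have $E|x_J|^2\leq Cd^{-2\alpha}$, so the bound of Proposition~\ref{P:up} is
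$$\lesssim d^{-2\alpha}/k\lesssim n^{-1/3}d^{(1-4\alpha)/3}.$$
Over $1\leq d\leq\bar d=n^{1/(2\alpha+1)+o(1)}$ the maximum is attained at an endpoint. It is $\lesssim n^{-1/3}+n^{-2\alpha/(2\alpha+1)}$, and so is $\tau_{\bar d}$.

\emph{Class $\mathcal B_\beta$.} The inequality $r'<r^\circ$ means that $2r'+\beta<1$ and that, for each $s\geq2$,
$$2r'+s\beta<1\qquad\text{or}\qquad2r'+r's/(s-1)<1.$$
For $s=q$ the second alternative must hold, since $q\beta\geq1$. In particular $r'<1/3$. Now $\dim\cU_s$ is at most $d^s$, and for $s\geq2$ it also satisfies the bound of Lemma~\ref{L:LW}. Hence, for small $\varepsilon$ and large $n$, we have $\kappa_n^2k^2\dim\cU_s\leq n$ for all $s\leq K$.

The noise level in Lemma~\ref{L:conc} is then at most $s!/k\leq\lambda_s$. Lemmas~\ref{L:step} and~\ref{L:LW} give $\err(\cV_s)^2\leq C^ss!^2/k$, except with probability $2Kn^{-3}$. We have $\lceil t/2\rceil!^2\leq t\cdot t!$. The bias and variance argument of Proposition~\ref{P:up} now gives
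$$E\|\hat M_t-M_t\|^2/t!\lesssim1/k+k^2/n\lesssim n^{-r'}.$$
In each of the three cases \eqref{eq:risk} completes the proof. \hfill$\square$

\subsection{Proof of Proposition~\ref{P:low}}

The coordinates $j>d$ and any external randomisation are independent of everything else, so we condition on them. Let $\pi$ be the uniform law on $\{-1,1\}^d$ and let $\chi_S(a)=\prod_{j\in S}a_j$. Below, $S$ and $T$ range over the nonempty subsets of $\{1,\ldots,d\}$ of even size. Put
$$z_S=\frac1k\sum_{l=1}^k\chi_S(a_l),\qquad\rho=\frac R{\sqrt d},\qquad\psi_S(y)=\prod_{j\in S}\tanh(\rho y_j).$$
Let $\phi$ be the $N(0,I_d)$ density and let $p_0(y)=\int\phi(y-\rho a)\,d\pi(a)$. Since $\phi(y-\rho a)=p_0(y)\prod_j\{1+a_j\tanh(\rho y_j)\}$, each observation has, given the $a_l$'s, the density
\begin{equation}\label{eq:pz}
p_z=(1-\eta)\phi+\eta p_0+\frac\eta2\,p_0\sum_Sz_S\psi_S .
\end{equation}

The functions $\prod_{j\in T}v_j$, $|T|=t$, are orthonormal in $L_2(P_V)$, and the corresponding coefficients of $f_Y$ are $\eta\rho^tz_T/2$. The coefficients of an estimator are real statistics of the same order or degree. Let $\Gamma_T$ be the supremum of $\{E(hz_T)\}^2/Eh^2$ over all such statistics $h$, where expectations include the prior. Since $Ez_T^2=1/k$, we have $E(h-z_T)^2\geq1/k-\Gamma_T$. We shall prove that
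\begin{equation}\label{eq:goal}
\sum_{|T|=t}\Gamma_T\leq\binom dt^{1/2}.
\end{equation}
The Bayes risk is then at least $(\eta^2\rho^{2t}/4)\binom dt/(2k)$, and $\binom dt\geq(d/t)^t$ gives the result.

\medskip\emph{Step 1: a linear functional.} Averaging over permutations of the curves, we may assume that $h$ is symmetric. By \eqref{eq:pz}, $F(z)=\int h\prod_ip_z(y_i)\,dy$ is a polynomial in $z=(z_S)$. Give $z_S$ the weight $\omega(|S|)$. The marginal of $p_z$ on a set of coordinates involves only those $z_S$ for which $S$ lies in that set. Hence every monomial of $F$ has total weight at most $D$.

Introduce variables $\xi=(\xi_S)$ with the same weights. For a formal power series $A(\xi)$ define
$$\cL(A)=E\big[\{A(\nabla/k)F\}(z)\big].$$
This functional vanishes on monomials of weight greater than $D$. Let
$$\xi(a)=\sum_S\xi_S\chi_S(a),\qquad Z=\int e^{\xi(a)}d\pi(a),\qquad m_S=\frac1Z\int\chi_S(a)e^{\xi(a)}d\pi(a).$$
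The $m_S$'s are the mean parameters of an exponential family on the cube. By Taylor's formula, $F(z)$ is obtained by applying $\prod_le^{\xi(a_l)}$, with $\xi=\nabla/k$, to $F$ and evaluating at zero. The $a_l$'s are independent, so $\cL(A)=\{(Z^kA)(\nabla/k)F\}(0)$. In the same way, for distinct $l_1,\ldots,l_j$,
\begin{equation}\label{eq:L}
E\big[\chi_{S_1}(a_{l_1})\cdots\chi_{S_j}(a_{l_j})\{A(\nabla/k)F\}(z)\big]=\cL(m_{S_1}\cdots m_{S_j}A).
\end{equation}
In particular $E(hz_T)=\cL(m_T)$.

\medskip\emph{Step 2: Bessel's inequality.} Let $I_i$ be the indicator that observation $i$ comes from the second line of \eqref{eq:prior}. Given the $a_l$'s, the variables $I_i\psi_S(y_i)$ are centred, independent over $i$ and orthogonal over $S$. Their variances are constants which satisfy
$$\varsigma_S^2\leq\{\rho^2(1+\rho^2)\}^{|S|}\leq(2R^2/d)^{|S|}.$$
Consequently the products
\begin{equation}\label{eq:on}
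\prod_{l\in J_1}\chi_{S_l}(a_l)\prod_{i\in J_2}I_i\psi_{S'_i}(y_i)/\varsigma_{S'_i}
\end{equation}
form an orthonormal system, as $J_1\subset\{1,\ldots,k\}$, $J_2\subset\{1,\ldots,n\}$ and the sets $S_l,S'_i$ vary.

Let the multi-indices $\mu$ and $\nu$ count how often each set occurs among the $S_l$'s and among the $S'_i$'s. Write $(n)_j=n!/(n-j)!$. There are $(k)_{|\mu|}(n)_{|\nu|}/(\mu!\,\nu!)$ products of type $(\mu,\nu)$. Since $\partial p_z/\partial z_S=(\eta/2)p_0\psi_S$ and $h$ is symmetric,
$$\partial^\nu F(z)=(n)_{|\nu|}\,E\Big\{h\prod_{i\in J_2}I_i\psi_{S'_i}(y_i)\,\Big|\,a_1,\ldots,a_k\Big\}.$$
By \eqref{eq:L}, the inner product of $h$ with \eqref{eq:on} is $k^{|\nu|}\cL(m^\mu\xi^\nu)/\{(n)_{|\nu|}\varsigma^\nu\}$. Bessel's inequality gives
$$Eh^2\geq\sum_{|\mu|+|\nu|\leq D}\frac{(k)_{|\mu|}\,k^{2|\nu|}}{(n)_{|\nu|}\,\mu!\,\nu!\,\varsigma^{2\nu}}\,\cL(m^\mu\xi^\nu)^2 .$$

Call $S$ \emph{low} if $\vartheta_{|S|}=2/k$, and \emph{high} otherwise. Put $u_S=m_S$ for low sets and $u_S=\xi_S$ for high sets. Keep only the terms in which $\mu$ is supported on low sets and $\nu$ on high sets. Using $(k)_j\geq(k/2)^j$ for $j\leq D$, and $(n)_j\leq n^j$, we obtain
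\begin{equation}\label{eq:bessel}
Eh^2\geq\sum_{|\mu|\leq D}\frac{\cL(u^\mu)^2}{\mu!\,\vartheta^\mu},\qquad\vartheta^\mu=\prod_S\vartheta_{|S|}^{\mu_S}.
\end{equation}

\emph{Step 3: inverting the mean map.} We have $m_S=\xi_S+O(|\xi|^2)$. The map $\xi\mapsto u$ is thus formally invertible, and we can write $m_T=\sum_\mu c_{T,\mu}u^\mu$. We claim that, with $j=|\mu|$,
\begin{equation}\label{eq:coef}
|c_{T,\mu}|\leq3^j\,\frac{j!}{\mu!}\,1\Big\{\prod_S\chi_S^{\mu_S}=\chi_T\Big\}.
\end{equation}
Let $\tilde\xi(a)=\xi(a)-\log Z$ and $u(a)=\sum_Su_S\chi_S(a)$. Let $\mathcal P$ be the Fourier projection onto the constants and the low characters. The function $e^{\tilde\xi}-1$ has mean zero and Fourier coefficients $m_S$. Hence $\mathcal P(e^{\tilde\xi}-1)=\mathcal Pu$, while $(I-\mathcal P)\tilde\xi=(I-\mathcal P)u$. Together these give
\begin{equation}\label{eq:fix}
\tilde\xi=u-\mathcal P\big(e^{\tilde\xi}-1-\tilde\xi\big).
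\end{equation}

Let $b(\cdot)$ be the scalar power series with $b(0)=0$ which solves $b=u+(e^b-1-b)$. Its coefficients are nonnegative. They are the increasing limits of the coefficients obtained by iterating this equation from zero. At $u=1/3$ all iterates stay below $\log2$, because $4/3-\log2<\log2$. The $j$th coefficient of $e^b-1$ is therefore at most $3^j$.

A product of characters is a character, and $\mathcal P$ only deletes terms. Induction on the degree in \eqref{eq:fix} thus shows that the coefficient of $u^\mu\chi$ in $\tilde\xi$, for any character $\chi$, is bounded in absolute value by the same coefficient in $b\{u(a)\}$. The same then holds for $e^{\tilde\xi}-1$ and $e^{b\{u(a)\}}-1$. This proves \eqref{eq:coef}.

\medskip\emph{Step 4: summation.} In every monomial of $m_S$, the product of the characters is $\chi_S$. The sets which occur in it therefore cover $S$, and its weight is at least $\omega(|S|)$. Hence $\cL(u^\mu)=0$ unless $\sum_S\mu_S\,\omega(|S|)\leq D$. Apply the Cauchy--Schwarz inequality to $\cL(m_T)=\sum_\mu c_{T,\mu}\cL(u^\mu)$, and use \eqref{eq:bessel} and \eqref{eq:coef}. Since $j!/\mu!$ counts the ordered tuples of type $\mu$,
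$$\Gamma_T\leq\sum_{j=1}^D9^jj!\sum_{S_1,\ldots,S_j}\Big(\prod_i\vartheta_{|S_i|}\Big)\int\chi_T\prod_i\chi_{S_i}\,d\pi,$$
where the inner sum is restricted by $\sum_i\omega(|S_i|)\leq D$.

Let $e_\ell=\sum_{|S|=\ell}\chi_S$. Bonami's~(1970) inequality states that a polynomial $g$ of degree $\ell$ on the cube satisfies $\|g\|_p\leq(p-1)^{\ell/2}\|g\|_2$ for $p\geq2$. Thus $\|e_\ell\|_p\leq p^{\ell/2}\binom d\ell^{1/2}$. Sum the last display over $|T|=t$, and group the terms by the sizes $\ell_i=|S_i|$. Apply H\"older's inequality with exponent $2$ for $e_t$ and exponents $p_i=2D/\omega(\ell_i)$ for the $e_{\ell_i}$'s. This is allowed because $\sum_i1/p_i\leq1/2$. We find
$$\sum_{|T|=t}\Gamma_T\leq\binom dt^{1/2}\sum_{j\geq1}(9D\Lambda)^j\leq\binom dt^{1/2},$$
which is \eqref{eq:goal}. \hfill$\square$

\subsection{Proof of Theorem~\ref{T:low}}

(a) Let $s\geq1$ be an integer and let $\beta'>0$. Take
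$$r'>\max\{(s-1)\beta',\,(1-s\beta')/2\},\qquad d=\lfloor n^{\beta'}\rfloor,\quad k=\lceil n^{r'}\rceil,\quad D=\lfloor n^\delta\rfloor.$$
In \eqref{eq:Lam}, use the first bound on $\vartheta_\ell$ for $\ell<2s$, the second for $\ell\geq2s$, and $\binom d\ell\leq d^\ell$. For $\delta<\beta'$ and large $n$ this gives
$$\Lambda\leq\frac{2s}k(2Dd)^{s-1}+\frac{2n}{k^2}\Big(\frac{8R^4D}d\Big)^s .$$
For small $\delta$ the right-hand side is $o(1/D)$ and $D\leq\min(n,k/2)$. Fix an even $t>2r'/\beta'$. Proposition~\ref{P:low} bounds the Bayes risk from below by a constant multiple of $\eta^2n^{-r'}$.

For $\mathcal B_\beta$ take $\eta=1$ and $\beta'=\min\{\beta,1/(3s-2)\}$. The condition on $r'$ becomes $r'>\max\{(1-s\beta)/2,(s-1)/(3s-2)\}$. Minimising over $s$ gives $r^\circ$.

For $\mathcal S_\alpha$ take $\beta'=1/(3s-2)$ and $\eta=\min(1,L)d^{-2\alpha}$. Every law \eqref{eq:prior} is in the class, because $\tau_m\leq\eta1\{m<d\}$. The resulting exponent can be made arbitrarily close to $(s-1+4\alpha)/(3s-2)$, which tends to $1/3$ as $s\to\infty$. The bound with exponent $2\alpha/(2\alpha+1)$ holds for all estimators, by Theorem~\ref{T:mm}.

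\medskip
(b) Take $d=\lfloor(\log n)^{1/\gamma}/\log\log n\rfloor$, so that $d^\gamma=o(\log n)$, and
$$\eta=\min\big\{1,\ C_{X,1}^{-2}C_{X,2}^{1/2}\exp(-C_{X,3}d^\gamma/2)\big\}=n^{-o(1)}.$$
The sum which defines $\mathcal E_\gamma$ vanishes for $m\geq d$, and it is at most $(C_{X,1}^2\eta)^2$ otherwise. So every law \eqref{eq:prior} is in the class.

Let $r_0=(1-\gamma)/(3-\gamma)$ and $c_0=2\gamma/(3-\gamma)<1$. Put
$$k=\lceil n^{r_0+\delta}\rceil,\qquad D=\lfloor(\log n)^{1+\delta}\rfloor,\qquad\ell_0=c_0\log n/\log\log n .$$
We use $\binom d\ell\leq(ed/\ell)^\ell$. For $\ell\leq\ell_0$, the $\ell$th term of $\Lambda$ is at most $(2/k)(2eDd/\ell^2)^{\ell/2}$, and this increases in $\ell$. As $c_0(1/\gamma-1)/2=r_0$, these terms sum to $\lesssim n^{-\delta+c_0\delta/2}$.

For $\ell>\ell_0$, the $\ell$th term is at most $(n/k^2)\{8eR^4D/(d\ell_0^2)\}^{\ell/2}$. For $\delta<1$ this is a geometric sequence with ratio $o(1)$. As $c_0(1+1/\gamma)/2=1-2r_0$, these terms sum to $\lesssim n^{-2\delta+c_0\delta/2}$. Hence $\Lambda=o(1/D)$.

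Finally, choose an even $t\sim c_1\log n/\log\log n$ with $c_1>2(r_0+\delta)\gamma/(1-\gamma)$. Then $\binom dt=n^{c_1(1/\gamma-1)+o(1)}\geq4k^2$. Proposition~\ref{P:low} gives the lower bound $n^{-r_0-\delta-c_1+o(1)}$. By taking $\delta$ small, we can make $r_0+\delta+c_1$ as close as we wish to $r_0+c_0=(1+\gamma)/(3-\gamma)$. \hfill$\square$

\subsection{Proof of Theorem~\ref{T:mm}}

\emph{Upper bounds.} Let $d\leq n^{1-c}$ for some fixed $c>0$, let $1\leq t\leq K$, and suppose that $E|x_J|^2\leq\eta$ with $\eta$ known. Take a $1/(2t)$-net of the unit sphere of $\RR^d$ with at most $(1+4t)^d$ points. For each $t$-tuple of net points, estimate $\langle B_t,v_1\otimes\cdots\otimes v_t\rangle$ by a median of means of the unbiased statistics of Lemma~\ref{L:mom}. Use $C\{td\log(1+4t)+\log n\}$ blocks. By the inequalities of Chebyshev and Hoeffding and a union bound, with probability $1-n^{-2}$ all errors are at most some $e\lesssim(t!\,d/n)^{1/2}$.

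Consider the tensors $\int x^{\otimes(t-1)}\otimes x_J\,dQ$, where $Q$ is a law on the unit ball with $\int|x_J|^2dQ\leq\eta$. Let $\tilde B_t$ minimise, over this compact set, the largest deviation from our estimates. On the above event, the multilinear form $\tilde B_t-B_t$ is at most $2e$ in absolute value on the net, and hence at most $4e$ on all unit vectors. Integrating it against the two laws gives $\|\tilde B_t-B_t\|^2\leq8e\sqrt\eta$. Therefore
\begin{equation}\label{eq:mm}
E\|\tilde B_t-B_t\|^2/t!\lesssim\{\eta d/(n\,t!)\}^{1/2}+n^{-2}.
\end{equation}

We insert these estimators in \eqref{eq:risk}. For $\mathcal B_\beta$, with $J=\{1,\ldots,d\}$ and $\eta=1$, the risk is $\lesssim(d/n)^{1/2}$. For $\mathcal S_\alpha$ we use \eqref{eq:tele} with $\eta=Cd^{-2\alpha}$. The risk is $\lesssim\tau_{\bar d}+\max_{d\leq\bar d}n^{-1/2}d^{1/2-\alpha}\lesssim n^{-r^*}$.

For $\mathcal E_\gamma$, take $d$ as in Section~\ref{sec:par} and $t_0=\{\gamma/(2-\gamma)\}\log n/\log\log n$. For $t>t_0$ use \eqref{eq:mm}. For $t\leq t_0$ use the sample mean of $\operatorname{Re}w^{\otimes t}$, rescaled as before; by Lemma~\ref{L:mom} it contributes $\lesssim N_t/n$. By \eqref{eq:stir}, both contributions are $\lesssim n^{-1/(2-\gamma)}$.

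\medskip
\emph{Lower bounds.} For $\mathcal E_\gamma$, Theorem~4.3 of Delaigle and Meister~(2019) states that the minimax risk is at least $n^{-1/(2-\gamma)+o(1)}$ when $C_{X,1}=1$ and the $\varphi_j$'s are continuously differentiable. Rescaling $X$ and $\sigma$ removes the restriction on $C_{X,1}$.

For the other classes, choose unit vectors $v_1,\ldots,v_k\in\RR^d$ and a fixed $t$ such that the Gram matrix of the $v_l^{\otimes(t-1)}$'s is at least $I/2$. For $k=1$ take $v_1=(1,0,\ldots,0)$ and $t=1$. For $k\leq n$ and $d\geq n^c$, normalised random sign vectors have inner products at most $d^{-1/3}$ in absolute value with high probability, so a large fixed $t$ suffices.

Let $\eta,\rho\in(0,1]$. For $b=(b_1,\ldots,b_k)\in(\{-1,1\}^d)^k$, let $\theta$ equal $(v_l,\rho b_l/\sqrt d)/\sqrt2\in\RR^{2d}$ with probability $\eta/(2k)$ for each $l$, and zero otherwise. Call the resulting density $f_b$. One block of $M_t$ is a constant multiple of $\eta\rho k^{-1}d^{-1/2}\sum_lv_l^{\otimes(t-1)}\otimes b_l$. By \eqref{eq:herm}, $\int(f_b-f_{b'})^2dP_V$ is thus at least a constant multiple of $\eta^2\rho^2/(k^2d)$ times the Hamming distance between $b$ and $b'$.

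If that distance is one, then \eqref{eq:herm} and $f_b\geq1/2$ bound the $\chi^2$-divergence by $C\eta^2\rho^2/(k^2d)$. Assouad's lemma (Tsybakov,~2009, Theorem~2.12) now shows that the minimax risk is at least a constant multiple of $\eta^2\rho^2/k$, provided that $n\eta^2\rho^2\leq k^2d$. We make three choices.
\begin{itemize}
\item For $\mathcal B_\beta$, take $\eta=\rho=1$, $d=\lfloor n^\beta/2\rfloor$ and $k=\lceil\sqrt{n/d}\,\rceil$. This gives the exponent $(1-\beta)/2$.
\item For $\mathcal S_\alpha$, take $k=\eta=1$, $d=\lceil n^{1/(2\alpha+1)}\rceil$ and $\rho^2=\min(1,L)(2d)^{-2\alpha}$. This gives the exponent $2\alpha/(2\alpha+1)$.
\item Again for $\mathcal S_\alpha$, take $\rho=1$, $d=\lceil n^c\rceil$, $\eta=\min(1,L)(2d)^{-2\alpha}$ and $k=\lceil\sqrt n\,\rceil$. Letting $c\to0$ gives the exponent $1/2$.
\end{itemize}
In each case the laws belong to the class, and the proof is complete. \hfill$\square$

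\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt\parsep=0pt}
\item Berta, M., Sutter, D. and Walter, M. (2023). Quantum Brascamp--Lieb dualities. arXiv:1909.02383.
\item Bonami, A. (1970). \'Etude des coefficients de Fourier des fonctions de $L^p(G)$. \emph{Ann. Inst. Fourier} 20.
\item Brennan, M., Bresler, G., Hopkins, S., Li, J. and Schramm, T. (2021). Statistical query algorithms and low-degree tests are almost equivalent. \emph{COLT}.
\item Carlen, E. and Lieb, E. (2008). Brascamp--Lieb inequalities for non-commutative integration. arXiv:0808.1060.
\item Carpentier, A. and Verzelen, N. (2026a). Low-degree lower bounds for clustering in moderate dimension. arXiv:2602.23023.
\item Carpentier, A. and Verzelen, N. (2026b). Low-degree polynomials lower bounds for clustering in small dimension. arXiv:2610.37272.
\item Carpentier, A. and Verzelen, N. (2026c). The low-degree sample complexity of clustering Gaussian mixtures with more groups than dimensions. arXiv:2611.25163.
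\item Chen, J. and Wu, Y. (2026). Sharp regret--Hellinger bounds for Gaussian empirical Bayes via polynomial approximation. arXiv:2605.02070.
\item Delaigle, A. and Meister, A. (2019). Nonparametric density estimation for intentionally corrupted functional data. arXiv:1912.07879.
\item Diakonikolas, I. and Kane, D. (2024). Implicit high-order moment tensor estimation and learning latent variable models. arXiv:2411.15669.
\item Do, N.~T. and Dao, Q.~H. (2026). Optimal recovery from moments and polynomial-time density estimation for Gaussian location mixtures. arXiv:2611.36890.
\item Doss, N., Wu, Y., Yang, P. and Zhou, H. (2023). Optimal estimation of high-dimensional Gaussian location mixtures. \emph{Ann. Statist.} 51.
\item Even, B., Giraud, C. and Verzelen, N. (2024). Computation-information gap in high-dimensional clustering. \emph{COLT}.
\item Hall, R., Rinaldo, A. and Wasserman, L. (2013). Differential privacy for functions and functional data. \emph{J. Mach. Learn. Res.} 14.
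\item He, H. and Cheng, G. (2026). Sharp proper estimation of fixed-component Gaussian location mixtures in polynomial time. arXiv:2608.12701.
\item Kunisky, D. (2025). Low coordinate degree algorithms I: universality of computational thresholds for hypothesis testing. \emph{Ann. Statist.} 53.
\item Li, J. and Liu, A. (2021). Clustering mixtures with almost optimal separation in polynomial time. arXiv:2112.00706.
\item Lieb, E. and Ruskai, M.~B. (1973). Proof of the strong subadditivity of quantum-mechanical entropy. \emph{J. Math. Phys.} 14.
\item Luo, Y. and Gao, C. (2024). Computational lower bounds for graphon estimation via low-degree polynomials. \emph{Ann. Statist.} 52.
\item Oseledets, I. (2011). Tensor-train decomposition. \emph{SIAM J. Sci. Comput.} 33.
\item Schramm, T. and Wein, A. (2022). Computational barriers to estimation from low-degree polynomials. \emph{Ann. Statist.} 50.
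\item Sohn, Y. and Wein, A. (2025). Sharp phase transitions in estimation with low-degree polynomials. \emph{STOC}.
\item Tropp, J. (2012). User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.} 12.
\item Tsybakov, A. (2009). \emph{Introduction to Nonparametric Estimation}. Springer.
\item Wang, X. and Li, Z. (2026). Sharp Hellinger risk of the multivariate Gaussian NPMLE. arXiv:2611.31728.
\item Wein, A. (2023). Average-case complexity of tensor decomposition for low-degree polynomials. \emph{STOC}.
\end{list}

\end{document}
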